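# A short proof that $|2K|$ has no fixed part when $K^2=4$

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a simpler proof of the following theorem of Langer ([La, Theorem 0.1]).

**Theorem 0.1.** *Let $S$ be a minimal complex surface of general type with $K_S^2=4$ and let $X$ be its canonical model. Then the base locus of $|2K_X|$ is a finite set of smooth points of $X$. Equivalently, $|2K_S|$ has no fixed component.*

The bicanonical system is free when $K_S^2\ge 5$, by Reider's theorem [Re]. It is also free when $p_g>0$, by work of Bombieri, Reider, Francia, and Catanese and Ciliberto (see the survey [MP, Section 3]). For $K_S^2=4$, Weng [We] had shown that the base locus contains no $(-2)$-curve. We use none of these results.

The proof in [La] takes place on the singular surface $X$. It needs Reider-type theorems for normal surfaces, a result on Seshadri constants, the freeness theorem for $p_g>0$, Xiao's theorem [Xi] that the bicanonical image is a surface, and a Clifford theorem for reducible and nonreduced curves.

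We stay on the smooth surface $S$ and replace these tools by one statement (Proposition 2.1): *at a base point of $|2K_S|$, every effective $\mathbb Q$-divisor numerically equivalent to $K_S$ is log canonical.* It excludes fixed $(-2)$-curves and fixed curves of canonical degree $1$ at the same time. It also controls the pencil which appears at the end of the proof. Apart from textbook facts on curves and surfaces, the only input is Nadel's form of the Kawamata–Viehweg vanishing theorem. All values of $p_g$ and $q$ are treated together, and sections are restricted only to reduced irreducible curves.

Several ideas come from earlier work. Studying adjoint systems on surfaces through vanishing for $\mathbb Q$-divisors is the method of Sakai [Sa] and of Ein and Lazarsfeld [EL]. Proposition 2.1 is a variant of it, and the duality argument in its proof is an easy case of the one in [CFHR, Theorem 1.1]. From [La] we keep two devices. The first is squaring the sections of $K_S$ on the moving part $M$ ([La, Lemma 3.1]). The second is passing to the system $|M-V|$ when the fixed part $V$ has genus $2$. Both are proved here in the form in which we use them.

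## 1. Preliminaries

Throughout, $S$ is a smooth minimal surface of general type over $\mathbb C$ and $K=K_S$. Thus $K$ is nef, $K^2>0$ and $\chi(\mathcal O_S)\ge 1$, so Riemann–Roch gives $h^0(2K)\ge K^2+1$. We write $\sim$ for linear and $\equiv$ for numerical equivalence. A *curve* is always reduced and irreducible. Divisors have integer coefficients unless they are called $\mathbb Q$-divisors. Everything in this section is standard.

**Lemma 1.1.** *If $B$ is a nonzero effective divisor with $KB<K^2$, then $(K-B)B\ge 2$.*

*Proof.* By the Hodge index theorem, $B^2<0$ if $KB=0$, and $B^2\le (KB)^2/K^2<KB$ if $KB>0$. So $KB-B^2$ is positive, and it is even by adjunction. Q.E.D.

**Lemma 1.2.** *Let $x\in S$ and $\mu\ge 0$. If $L$ is a $\mathbb Q$-divisor with $KL>0$ and $L^2>\mu^2$, then there is an effective $\mathbb Q$-divisor $E\equiv L$ with $\operatorname{mult}_xE>\mu$.*

*Proof.* For large and divisible $m$ we have $h^2(mL)=h^0(K-mL)=0$, so $h^0(mL)\ge \frac12m^2L^2+O(m)$. Having multiplicity greater than $m\mu$ at $x$ imposes at most $\frac12m^2\mu^2+O(m)$ linear conditions. Q.E.D.

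**1.3. Line bundles on curves.** Let $L$ be a line bundle of degree $d$ on a curve $A\subset S$ of arithmetic genus $p$. If $d\le0$, then $h^0(L)\le 1$, with equality only for trivial $L$. By Riemann–Roch and duality it follows that $h^0(L)=d+1-p$ if $d>2p-2$, and $h^0(L)\le p$ if $d=2p-2$. In every degree
$$h^0(L^{\otimes2})\ge 2h^0(L)-1.\tag{1}$$
Indeed, the nonzero sections of $L$ have $r=h^0(L)$ different vanishing orders at a smooth point, and $r$ different integers $a_i$ give at least $2r-1$ different sums $a_i+a_j$.

**1.4. Multiplier ideals** (see [Lz, Chapter 9]). The multiplier ideal $\mathcal J(\Delta)$ of an effective $\mathbb Q$-divisor $\Delta$ on $S$ is contained in $\mathcal O_S(-\lfloor\Delta\rfloor)$, and the two ideals agree outside a finite set. Nadel's theorem ([Lz, Theorem 9.4.8]) says that if $L$ is a divisor and $L-\Delta$ is nef and big, then
$$H^i(\mathcal J(\Delta)\otimes\mathcal O_S(K+L))=0\quad\text{for } i>0.$$
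In particular $H^1(2K)=0$ and, dually, $H^1(-K)=0$.

One calls $\Delta$ *log canonical at $x$* if $\mathcal J(c\Delta)$ is trivial at $x$ for all rational $0<c<1$. This fails if some prime divisor, lying on a smooth birational model $Y\to S$ and having image containing $x$, has coefficient $k$ in $K_{Y/S}$ and coefficient greater than $k+1$ in the pull-back of $\Delta$. Hence $\Delta$ is *not* log canonical at $x$ in each of the following cases:

(a) a curve through $x$ has coefficient greater than $1$ in $\Delta$;

(b) $\operatorname{mult}_x\Delta>2$;

(c) $\Delta$ is the sum of two effective divisors with no common component and with local intersection number at least $2$ at $x$.

For (a) take $Y=S$, and for (b) blow up $x$. In (c), either (b) applies or the two divisors are smooth and tangent at $x$. In the latter case, blowing up $x$ and then the common tangent direction gives $k=2$ and coefficient $4$.

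## 2. Divisors through a base point

**Proposition 2.1.** *Let $x$ be a base point of $|2K|$. Then every effective $\mathbb Q$-divisor $\Delta\equiv K$ is log canonical at $x$.*

*Proof.* Suppose that $\mathcal J(c\Delta)\subset\mathfrak m_x$ for some rational $0<c<1$. For an effective divisor $B$ put $\mathcal I_B=\mathfrak m_x\cap\mathcal O_S(-B)$, and consider the condition
$$KB<K^2\quad\text{and}\quad H^1(\mathcal I_B(2K))=0.\tag{$*$}$$
It holds for $B=\lfloor c\Delta\rfloor$. Indeed, $KB\le cK^2$, the ideal $\mathcal J(c\Delta)$ has finite colength in $\mathcal I_B$, and $H^1(\mathcal J(c\Delta)(2K))=0$ by Nadel's theorem. It fails for $B=0$, because $x$ is a base point. So we reach a contradiction once we show that if $B\ne0$ satisfies $(*)$, then so does $B-A$ for some component $A$ of $B$.

Write $B=\sum b_AA$. Put $\delta_A=1$ if $x$ lies on $A$ but not on $B-A$, and $\delta_A=0$ otherwise. Then $\sum b_A\delta_A\le1$, whereas $\sum b_A(K-B)A\ge2$ by Lemma 1.1. Hence some component $A$ satisfies $(K-B)A>\delta_A$. Define $\mathcal Q$ by
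$$0\to\mathcal I_B(2K)\to\mathcal I_{B-A}(2K)\to\mathcal Q\to0.$$
Since $\mathcal I_B=\mathcal I_{B-A}\cap\mathcal O_S(-B)$, the sheaf $\mathcal Q$ is the image of $\mathcal I_{B-A}(2K)$ in $\mathcal O_A(2K-B+A)=\omega_A(K-B)$. This image is $\omega_A(K-B)$ if $\delta_A=0$, and $\mathfrak m_x\omega_A(K-B)$ if $\delta_A=1$. Therefore
$$\chi(\mathcal Q)=\chi(\omega_A)+(K-B)A-\delta_A>\chi(\omega_A).$$
A nonzero map $\mathcal Q\to\omega_A$ would be injective with cokernel of finite length, so there is no such map. By duality $H^1(\mathcal Q)=0$, and hence $B-A$ satisfies $(*)$. Q.E.D.

**Corollary 2.2.** *If $K^2=4$, then every curve $C$ through a base point $x$ of $|2K|$ satisfies $KC\ge2$.*

*Proof.* Suppose that $KC\le1$. For small rational $t>0$ we have $K(K-tC)>0$ and
$$(K-tC)^2-(2-t)^2=2t(2-KC)+t^2(C^2-1)>0.$$
Lemma 1.2 gives an effective $E\equiv K-tC$ with $\operatorname{mult}_xE>2-t$. Then $E+tC\equiv K$ has multiplicity greater than $2$ at $x$. By 1.4(b) this contradicts Proposition 2.1. Q.E.D.

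*Remark.* The corollary takes the place of [La, Corollary 1.2 and Proposition 1.5].

## 3. Proof of Theorem 0.1

The base locus of $|2K|$ is the preimage of that of $|2K_X|$, and the fibre of $S\to X$ over a singular point has dimension $1$. So the two assertions of the theorem are equivalent, and we prove the second.

Let $K^2=4$ and write $|2K|=|M|+V$, where $V$ is the fixed part. Then $M$ is nef, $h^0(V)=1$ and
$$h^0(M)\ge5.\tag{2}$$
Suppose that $V\neq0$. Every point of $V$ is a base point, so Corollary 2.2 gives $KV\ge2$, that is, $KM\le6$.

A curve $F$ with $F^2\ge0$ has $KF\ge2$ by Lemma 1.1. If $|M|$ were composed with a pencil, then by (2) its general member would consist of at least four such curves, and we would get $KM\ge8$. So by Bertini's theorem we may take $M$ to be a curve.

**Lemma 3.1.** *The divisor $V$ is a curve with $KV=2$, and one of the following holds:*

1. *$M^2=6$, $V^2=-2$, $MV=6$, $p_a(V)=1$, and $\mathcal O_M(M-K)$ is trivial;*
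2. *$M^2=8$, $V^2=0$, $MV=4$, $p_a(V)=2$.*

*Proof.* Put $g=p_a(M)=1+\frac12(KM+M^2)$ and $e=h^0(\mathcal O_M(M-K))$. By (2) we have $h^0(\mathcal O_M(M))\ge4$. Since $\omega_M=\mathcal O_M(K+M)$, Riemann–Roch on $M$ gives
$$h^0(\mathcal O_M(K))\ge KM+5-g,\qquad h^0(\mathcal O_M(2K))=2KM+1-g+e.$$
Inequality (1) now yields $g+e\ge8$.

If $M^2\le KM$, then $g\le7$ and $e\le1$, so both are equalities. Thus $M^2=KM=6$ and $\mathcal O_M(M-K)$ is trivial.

If $M^2>KM$, then $M^2\ge KM+2$ by parity, and the index theorem gives $(KM)^2\ge4M^2\ge4KM+8$. As $0\le KM\le6$, this forces $KM=6$ and then, again by parity, $M^2=8$.

In both cases $KV=2$, so $V$ is a curve by Corollary 2.2. The other numbers follow from $M\sim2K-V$ and adjunction. Q.E.D.

We exclude the two cases in turn, using the inequality $h^0(L)\le h^0(\mathcal O_A(L))+h^0(L-A)$ for a divisor $L$ and a curve $A$.

**3.2.** *Case 1.* Since $H^1(-K)=0$, a nonzero section of $\mathcal O_M(M-K)$ lifts to $S$. We get an effective divisor $Z\sim M-K$, with $MZ=0$ and $VZ=4$. Choose a component $A$ of $Z$ which meets $V$. Then $MA=0$ because $M$ is nef, and $KA\ge2$ by Corollary 2.2. Hence $VA=2KA\ge4$.

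Now $M$ has degree $0$ on $A$, and $M-A$ has degree at most $2$ on the curve $V$ of arithmetic genus $1$. Moreover $M(M-A-V)=0$ and $M^2>0$, so by the index theorem $|M-A-V|$ has no moving part. Therefore
$$h^0(M)\le h^0(\mathcal O_A(M))+h^0(\mathcal O_V(M-A))+h^0(M-A-V)\le1+2+1,$$
contrary to (2).

**3.3.** *Case 2.* Put $G=M-V\sim2(K-V)$, so that $G^2=0$ and $KG=VG=4$. By 1.3 we have $h^0(\mathcal O_V(M))=3$, so $h^0(G)\ge2$. Write $|G|=|N|+R$, where $R$ is the fixed part. Then $N$ is nonzero and nef, and $0\le N^2\le NG$.

Suppose that $NG>0$. Then $(N+G)^2>0$. For small rational $t>0$, Lemma 1.2 with $\mu=0$ gives an effective $E\equiv N+G-tV$, and
$$4K\equiv4V+2G\equiv(4+t)V+E+R.$$
By 1.4(a) this contradicts Proposition 2.1.

Hence $N^2=NG=0$. So $|N|$ is free, and its general member is a sum of smooth fibres of a morphism $f\colon S\to T$ with connected fibres onto a smooth curve. Let $F$ be one of these fibres. Since $F^2=FG=G^2=0$, the index theorem shows that $G$ is numerically proportional to $F$. The system $|G-F|$ is nonempty, so the positive even number $KF=2g(F)-2$ is at most $KG=4$.

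If $KF=4$, then $G\equiv F$, and so $G\sim F$ because $|G-F|\ne\emptyset$. Thus $M\sim V+F$, and $M$ has degree $VG=4$ on the genus $3$ curve $F$. By 1.3,
$$h^0(M)\le h^0(\mathcal O_F(M))+h^0(V)\le3+1,$$
contrary to (2).

If $KF=2$, then $G\equiv2F$, so $K\equiv V+F$ and $VF=2$. If all fibres met $V$ transversally, then $V$ would be a smooth curve of genus $2$ and an étale double cover of $T$. The Hurwitz formula would read $2=2(2g(T)-2)$, which is impossible. So some fibre $F_0$ has local intersection number $2$ with $V$ at a point $x$. By 1.4(c), the divisor $V+F_0\equiv K$ is not log canonical at the base point $x$, contrary to Proposition 2.1.

Both cases are impossible, so $V=0$. Q.E.D.
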